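\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\var}{\operatorname{var}}
\newtheorem{lemma}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{satz}{Theorem}

\begin{document}

\title{Uniqueness of weak solutions with finite mass for gKdV-3 and gKdV-4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Cauchy problem
\[u_t+u_{xxx}+(u^4)_x=0,\qquad u(0)=u_0\in L^2(\R),\]
has exactly one real weak solution in Kato's class $L^\infty_tL^2_x\cap L^2_tH^1_{x,loc}$. No weight or further regularity is required. The same is true in $L^\infty_tL^2_x\cap L^4_{xt}$. For the mass-critical quintic equation we obtain uniqueness in $C_tL^2_x\cap L^{20/3}_tL^5_x$. The proof applies a bilinear Airy estimate on time intervals adapted to the frequency and to the solution.
\end{abstract}

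This note concerns the uniqueness of real valued solutions of
\begin{equation}\label{eq}
u_t+u_{xxx}\pm(u^p)_x=0,\qquad u(0)=u_0\in L^2(\R),
\end{equation}
for $p=4$ (gKdV-3) and $p=5$ (gKdV-4). For $p=4$ we may fix the sign $+$. By a \emph{weak solution} on $[0,T]$ we mean a function $u\in L^\infty(0,T;L^2)$ with $u^p\in L^1_{loc}([0,T]\times\R)$ that satisfies the equation in the sense of distributions. After a change on a null set of times, $u$ is weakly continuous in $L^2$, so $u(0)$ is defined.

In 1983 Kato \cite{K83} used the local smoothing effect to construct global weak solutions for $L^2$ data and $p<5$. They belong to $L^2_tH^1_{x,loc}$, and their uniqueness was left open. Kruzhkov and Faminskii \cite{KF83} (for KdV) and Ginibre and Tsutsumi \cite{GT89} proved uniqueness under decay assumptions as $x\to+\infty$. For $p=2$, Zhou \cite{Z97} removed all auxiliary conditions. For $p=4$ and $p=5$, wellposedness in $L^2$ is due to Gr\"unrock \cite{G05} and to Kenig, Ponce and Vega \cite{KPV93}, respectively. There uniqueness holds in the spaces of the fixed point argument, to which a weak solution is not known a priori to belong. The published results without auxiliary norms that we know of for these powers need more than half a derivative, see Palacios \cite{P23}.

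We settle the question for the quartic equation.

\begin{satz}\label{t1}
Let $p=4$, $u_0\in L^2(\R)$ and $T>0$. There is exactly one weak solution of (\ref{eq}) on $[0,T]$ that has at least one of the following properties:
\begin{itemize}
\item[i)] $u\in L^2(0,T;H^1(\Omega))$ for every bounded interval $\Omega$,
\item[ii)] $u\in L^4((0,T)\times\R)$.
\end{itemize}
It has both properties, is continuous in $L^2$ and conserves the $L^2$ norm.
\end{satz}

No uniformity in $\Omega$ is assumed in i), and ii) only says that the flux $u^4$ is integrable. Existence is known: the global solution of \cite{G05} lies locally in time in the Bourgain space $X_{0,b}$, $b>\frac12$, so it inherits the local smoothing and $L^8_{xt}$ estimates of free solutions, and it conserves the $L^2$ norm. What has to be shown is uniqueness.

\begin{satz}\label{t2}
Let $p=5$, with either sign. Two weak solutions of (\ref{eq}) in $C([0,T];L^2)\cap L^{20/3}(0,T;L^5)$ with the same data coincide.
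\end{satz}

The $L^2$ solutions of \cite{KPV93} belong to this class. Indeed, they satisfy $|\partial_x|^{1/6}u\in L^6_{xt}$ (see \cite[Lemma 2.1]{KKSV}), and one interpolates each dyadic piece with $L^\infty_tL^2_x$. We do not know whether Kato's class suffices for $p=5$.

The main step is to show that a weak solution behaves at frequency $N$ like a free wave on very short time intervals, and then to lengthen these intervals until they no longer depend on $N$. Frequency dependent intervals were used by Koch and Tzvetkov \cite{KTz} and by Ionescu, Kenig and Tataru \cite{IKT}. Molinet and Tanaka \cite{MT} combined them with bilinear estimates to prove uniqueness for periodic problems. Here the length of an interval is measured by a density that depends on the solution.

\medskip

We may assume $T\le1$. The letters $I,J$ denote compact subintervals of $[0,T]$, and $S(t)=e^{-t\partial_x^3}$. The numbers $N,N_j,M$ are dyadic and at least $1$. We write $P_N$ for the usual smooth Littlewood-Paley projections and $f_N=P_Nf$. A function \emph{has frequency} $N$ if its Fourier transform in $x$ is supported in $\{N/2\le|\xi|\le2N\}$, or in $\{|\xi|\le2\}$ if $N=1$. For a weak solution we put $R=\sup_t\|u(t)\|_{L^2}$.

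We use a version of the $V^2$ spaces of \cite{KT07,HHK}. For $f:I\to L^2$ let
\[\var_If=\sup_{t_0<\dots<t_m}\Big(\sum_{j}\|S(-t_j)f(t_j)-S(-t_{j-1})f(t_{j-1})\|_{L^2}^2\Big)^{\frac12},\]
and let $V(I)$ be the Banach space of right continuous $f$ with
\[\|f\|_{V(I)}=\sup_{t\in I}\|f(t)\|_{L^2}+\var_If<\infty .\]
Bounded Fourier multipliers in $x$ act boundedly on $V(I)$, and for adjacent intervals
\begin{equation}\label{sub}
\|f\|_{V(I\cup J)}\le\|f\|_{V(I)}+\|f\|_{V(J)}.
\end{equation}
A \emph{step wave} is a finite sum $g=\sum_j1_{[t_{j-1},t_j)}(t)S(t)\phi_j$ over a partition of $I$, the last interval being closed. Let $\G(I)$ consist of the step waves with $\sum_j\|\phi_j\|_{L^2}^2\le1$, and $\G_N(I)$ of those among them that have frequency $N$. They satisfy $\|g\|_{V(I)}\le3$. By duality in $\ell^2(L^2)$ we have, for $I=[a,b]$ and $F\in L^1(I;L^2)$,
\begin{equation}\label{dual}
\var_I\int_a^tS(t-\tau)F(\tau)\,d\tau=\sup_{g\in\G(I)}\Big|\int_I\int Fg\,dx\,dt\Big|.
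\end{equation}
For $F\in L^1(I\times\R)$ we set
\[D_IF(t)=\int_a^tS(t-\tau)\partial_xF(\tau)\,d\tau,\qquad E_N(F,I)=N\sup_{g\in\G_N(I)}\Big|\int_I\int Fg\,dx\,dt\Big|.\]
Then (\ref{dual}) gives $\|P_ND_IF\|_{V(I)}\lesssim E_N(F,I)$. A weak solution with $u^p\in L^1_{xt}$ satisfies $u=S(t-a)u(a)\mp D_I(u^p)$ on $I$, and hence
\begin{equation}\label{basic}
\|u_N\|_{V(I)}\le R+CE_N(u^p,I).
\end{equation}

Our main tool is the following form of the bilinear Airy estimate of \cite[Lemma 1]{G05}.

\begin{lemma}\label{bil}
Let $A_1\subset[-2H,2H]$ and $A_2\subset[-2L,2L]$, $L\le H$, be sets with $|\xi_1^2-\xi_2^2|\gtrsim H^2$ on $A_1\times A_2$. If $\hat\phi_i$ is supported in $A_i$, then for $2\le q\le\infty$
\[\|S(t)\phi_1\,S(t)\phi_2\|_{L^q_tL^2_x}\lesssim H^{-\frac2q}L^{\frac12-\frac1q}\|\phi_1\|_{L^2}\|\phi_2\|_{L^2}.\]
\end{lemma}

Proof: The map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1^3+\xi_2^3)$ is at most two to one on $A_1\times A_2$, and its Jacobian has modulus $3|\xi_1^2-\xi_2^2|$. Plancherel's theorem in $(x,t)$ gives the case $q=2$. The case $q=\infty$ is Bernstein's inequality, and the others follow by interpolation. \hfill$\Box$

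\medskip

Estimates for free waves carry over to $V(I)$ if the time exponent exceeds two. This is the embedding $V^2\subset U^q$ of \cite{HHK}, whose short proof we recall.

\begin{lemma}\label{trans}
Let $2<q<\infty$, and let $B$ be a bounded linear or bilinear map from $L^2$ into $L^r$. If $\|B(S(t)\phi_1,\dots)\|_{L^q(I;L^r)}\le C_0\prod\|\phi_i\|_{L^2}$, then
\[\|B(f_1,\dots)\|_{L^q(I;L^r)}\lesssim_qC_0\prod\|f_i\|_{V(I)}.\]
\end{lemma}

Proof: For step waves, the estimate holds with $(\sum_j\|\phi_j\|_{L^2}^q)^{1/q}$ in place of each norm, as one sees on a common refinement of the partitions. Now let $\|f\|_{V(I)}=1$ and $h(t)=S(-t)f(t)$. Start a new step whenever $h$ has moved by $2^{-n}$. This gives a step function $h_n$ with at most $4^n+1$ steps and $\sup_t\|h-h_n\|_{L^2}\le2^{-n}$. The difference $h_{n+1}-h_n$ has $O(4^n)$ steps of size $O(2^{-n})$. Thus $f$ is a uniformly convergent sum of step waves whose coefficients have $\ell^q$ norms $O(2^{-n(1-2/q)})$, and these norms are summable. \hfill$\Box$

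\begin{kor}\label{bilV}
If $f_i\in V(I)$ has Fourier support in the set $A_i$ of Lemma \ref{bil}, then
\[\|f_1f_2\|_{L^2_{xt}}\lesssim H^{-\frac{99}{100}}\prod_i\|f_i\|_{V(I)},\qquad
\|f_1f_2\|_{L^3_tL^2_x}\lesssim H^{-\frac23}L^{\frac16}\prod_i\|f_i\|_{V(I)}.\]
\end{kor}

For the first estimate one takes $q=\frac{300}{149}$ and uses $|I|\le1$. We also need some standard linear estimates.

\begin{lemma}\label{str}
\begin{itemize}
\item[i)] $\|f\|_{L^8_{xt}}\lesssim\|f\|_{V(I)}$.
\item[ii)] If $f$ has frequency $N$, then
\[N^{\frac14}\|f\|_{L^4_tL^\infty_x}+N^{\frac16}\|f\|_{L^6_{xt}}+N^{\frac18}\|f\|_{L^6_tL^8_x}+\|f\|_{L^6_tL^\infty_x}\lesssim\|f\|_{V(I)}.\]
\item[iii)] $\|\partial_xg\|_{L^\infty_xL^2_t}\lesssim1$ for $g\in\G(I)$.
\end{itemize}
\end{lemma}

Proof: By \cite{KPV91}, each of the norms
\[\|S(t)\phi\|_{L^8_{xt}},\qquad\||\partial_x|^{\frac14}S(t)\phi\|_{L^4_tL^\infty_x},\qquad\|\partial_xS(t)\phi\|_{L^\infty_xL^2_t}\]
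is bounded by $C\|\phi\|_{L^2}$. The third bound gives iii) by summing over the steps. Lemma \ref{trans}, applied to frequency truncations, gives i) and the first estimate in ii); for $N=1$ one uses Bernstein's inequality. The rest follows by interpolation with $\|f\|_{L^\infty_tL^2_x}+N^{-\frac12}\|f\|_{L^\infty_{xt}}\lesssim\|f\|_{V(I)}$. \hfill$\Box$

\medskip

In particular,
\begin{equation}\label{crude}
E_N(F,I)\lesssim N^{\frac34}\|F\|_{L^{4/3}(I;L^1)}.
\end{equation}
We turn to the multilinear estimates. The quartic one is a dyadic variant of the estimate in \cite{G05}, and its point is the power gain at the highest frequency.

\begin{satz}\label{multi}
Let $f_j\in V(I)$ have frequency $N_j$, $0\le j\le p$. Put $H=\max N_j$, $L=\min N_j$ and $\Lambda=|\int_I\int f_0\cdots f_p\,dx\,dt|$. For $p=4$,
\begin{equation}\label{m4}
\Lambda\lesssim H^{-\frac{37}{25}}\prod_{j=0}^4\|f_j\|_{V(I)}.
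\end{equation}
For $p=5$,
\begin{align}
\Lambda&\lesssim H^{-1}(L/H)^{\frac16}\prod_{j=0}^5\|f_j\|_{V(I)},\label{m5a}\\
\Lambda&\lesssim L^{-1}\|f_4\|_{L^\infty_tL^2_x}\|f_5\|_{L^\infty_tL^2_x}\prod_{j=0}^3\|f_j\|_{V(I)}.\label{m5b}
\end{align}
\end{satz}

Proof: For (\ref{m5b}), place $f_0,\dots,f_3$ in $L^4_tL^\infty_x$. For the other two estimates we normalize the $V(I)$ norms to one and put $K=32$.

Suppose first that $L<K^{-p}H$. List the frequencies in decreasing order and cut the list at the first ratio exceeding $K$. Call the factors before the cut high and the others low. The high frequencies are comparable to $H$, and Corollary \ref{bilV} applies to each pair of a high and a low factor. If only one factor is high, then $\Lambda=0$, because $2pH/K<H/2$. So let at least two be high.

If at least two factors are low, we form two disjoint high-low pairs, one of which contains the lowest frequency. For $p=4$ we place the pairs in $L^2_{xt}$ and the last factor in $L^\infty_{xt}$. This gives $H^{-\frac{99}{50}+\frac12}=H^{-\frac{37}{25}}$. For $p=5$ we place the pairs in $L^3_tL^2_x$ and the other two factors in $L^6_tL^\infty_x$. This gives $H^{-\frac43}L^{\frac16}H^{\frac16}$, as required.

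If exactly one factor is low, we pair it with a high one. For $p=4$ we place the pair in $L^2_{xt}$ and the other three factors in $L^6_{xt}$, which gives $H^{-\frac{99}{100}-\frac12}$. For $p=5$ we place the pair in $L^3_tL^2_x$ and the other four in $L^6_tL^8_x$, which gives $H^{-\frac23}L^{\frac16}H^{-\frac12}$.

Now suppose that $L\ge K^{-p}H$. Then (\ref{m5a}) follows from (\ref{m5b}), so let $p=4$. We may assume $H>K^4$, since otherwise Bernstein's inequality suffices. All Fourier supports then lie in $\{|\xi|\ge aH\}$, $a=K^{-4}/2$. Split each $f_j$ into $O(1)$ pieces with Fourier support in intervals of length $aH/16$. A product of pieces contributes only if its intervals contain points with $\xi_0+\dots+\xi_4=0$. The sum of the five signs of the $\xi_j$ is odd, so
\[|\xi_0|\le\Big|\sum_{j=0}^4\operatorname{sgn}(\xi_j)|\xi_0|\Big|\le\sum_{j=1}^4\big||\xi_j|-|\xi_0|\big|.\]
Hence for some $j$ we have $||\xi_j|-|\xi_0||\ge aH/8$ throughout the corresponding two intervals. We place this pair in $L^2_{xt}$ and the other three factors in $L^6_{xt}$, as before. \hfill$\Box$

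\medskip

The theorem will be used as follows. If $v_1,\dots,v_p\in L^p(I\times\R)$, then $\sum_{N\le M}P_Nv_i\to v_i$ in $L^p$. Since each $g\in\G_N(I)$ is bounded,
\begin{equation}\label{expand}
E_N(v_1\cdots v_p,I)\le N\sup_{g\in\G_N(I)}\sum_{N_1,\dots,N_p}\Big|\int_I\int g\prod_{i=1}^pP_{N_i}v_i\,dx\,dt\Big|.
\end{equation}
We always put $N_0=N$, so that $H\ge N$. The number of tuples $(N_0,\dots,N_p)$ with a given $H$ is $O((1+\log H)^p)$.

\begin{kor}\label{unique}
We have
\begin{equation}\label{quad}
\|D_I(v_1v_2v_3v_4)\|_{V(I)}\lesssim|I|^{\frac1{10}}\prod_{i=1}^4\|v_i\|_{V(I)}.
\end{equation}
Two weak solutions of gKdV-3 in $V([0,T])$ with the same data coincide.
\end{kor}

Proof: By Lemma \ref{str} i), $V(I)\subset L^4_{xt}$. Up to the product of the norms, each integral in (\ref{expand}) is bounded by $H^{-37/25}$, and also by $|I|H^{3/2}$ because of Bernstein's inequality. Take the geometric mean with weights $\frac9{10}$ and $\frac1{10}$, and sum over all tuples. This gives (\ref{quad}), since $1-\frac9{10}\cdot\frac{37}{25}+\frac3{20}<0$. If two solutions $u,v$ agree at the left endpoint of $I$, then
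\[\|u-v\|_{V(I)}\lesssim|I|^{\frac1{10}}\big(\|u\|_{V([0,T])}+\|v\|_{V([0,T])}\big)^3\|u-v\|_{V(I)}.\]
So $u=v$ on successive intervals of a fixed small length. \hfill$\Box$

\medskip

For Theorem \ref{t1} it remains to show that i) and ii) each imply $u\in V([0,T])$. Let $\mu(I)=\int_Im(t)\,dt$ with an integrable density $m\ge1$, and define
\[[f]_\theta=\sup_N\ \sup_{\mu(I)\le N^{-\theta}}\|f_N\|_{V(I)}.\]
The next lemma allows us to lower $\theta$.

\begin{lemma}\label{step}
Let $0\le\theta_0\le\frac{22}{15}$ and $\theta=\max(\theta_0-\frac25,0)$. If $v_1,\dots,v_4\in L^4_{xt}$ and $\mu(I)\le N^{-\theta}$, then
\[E_N(v_1v_2v_3v_4,I)\lesssim N^{-\frac1{20}}\prod_{i=1}^4[v_i]_{\theta_0}.\]
\end{lemma}

Proof: For a given tuple in (\ref{expand}), split $I$ into at most $2H^{\theta_0}N^{-\theta}$ intervals $J$ with $\mu(J)\le H^{-\theta_0}$. On each of them $\|P_{N_i}v_i\|_{V(J)}\le[v_i]_{\theta_0}$ and $\|g\|_{V(J)}\le3$. We apply (\ref{m4}) on each $J$. Since $\theta_0<\frac{37}{25}$, the resulting sum is
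\[N^{1-\theta}\sum_{H\ge N}(1+\log H)^4H^{\theta_0-\frac{37}{25}}\lesssim N^{\theta_0-\theta-\frac{12}{25}}(1+\log N)^4\lesssim N^{-\frac1{20}}.\]
\hfill$\Box$

\medskip

Under assumption ii), Bernstein's inequality only gives $[u]_{3/2}<\infty$, which just fails to start the iteration. The following lemma provides the missing gain.

\begin{lemma}\label{start}
Let $u\in L^4_{xt}$ be a weak solution of gKdV-3 and $\mu(I)=\int_I(1+\|u(t)\|_{L^4}^4)\,dt$. Then $[u]_{22/15}<\infty$.
\end{lemma}

Proof: Let $k_M(t,x)$ be the convolution kernel of $S(t)\partial_xP_M$. Plancherel's theorem and van der Corput's lemma give, for $0<t\le1$,
\[\|k_M(t)\|_{L^2}\lesssim M^{\frac32},\qquad\|k_M(t)\|_{L^\infty}\lesssim\min\big(M^2,M^{\frac12}t^{-\frac12}\big).\]
Therefore
\[\|k_M\|_{L^4([0,1]\times\R)}^4\lesssim M^3\int_0^1\min(M^4,M/t)\,dt\lesssim M^4(1+\log M).\]

Fix a tuple, a function $g\in\G_N(I)$ and an interval $J\subset I$ with $\mu(J)\le H^{-7/5}$. On $J$ write $u_{N_i}=a_i+b_i$, where $b_i=-P_{N_i}D_J(u^4)$ and $a_i$ is a free wave with $\|a_i\|_{V(J)}\le R$. By Young's inequality,
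\[\|b_i\|_{L^4(J\times\R)}\lesssim H^{\frac{101}{100}}\mu(J)\le H^{-\frac1{25}}\mu(J)^{\frac14}.\]
Moreover $\|u_{N_i}\|_{L^4(J\times\R)}\lesssim\mu(J)^{1/4}$, and so the same bound holds for $a_i$. It follows that
\[\Big\|\prod_iu_{N_i}-\prod_ia_i\Big\|_{L^1(J\times\R)}\lesssim H^{-\frac1{25}}\mu(J).\]
For this difference we use $\|g\|_{L^\infty_{xt}}\lesssim N^{1/2}$, and for the free waves we use (\ref{m4}):
\[\Big|\int_J\int g\prod_iu_{N_i}\,dx\,dt\Big|\lesssim N^{\frac12}H^{-\frac1{25}}\mu(J)+R^4H^{-\frac{37}{25}}.\]
Any $I$ splits into at most $1+\mu(I)H^{7/5}$ such intervals. Summing over them and over the tuples, we obtain
\begin{align*}
E_N(u^4,I)&\lesssim_RN\sum_{H\ge N}(1+\log H)^4\Big(N^{\frac12}H^{-\frac1{25}}\mu(I)+H^{-\frac2{25}}\mu(I)+H^{-\frac{37}{25}}\Big)\\
&\lesssim N^{\frac32-\frac1{30}}\mu(I)+1.
\end{align*}
As $\frac32-\frac1{30}=\frac{22}{15}$, the claim follows from (\ref{basic}). \hfill$\Box$

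\begin{kor}\label{L4}
Every weak solution of gKdV-3 in $L^4_{xt}$ belongs to $V([0,T])$.
\end{kor}

Proof: Starting from Lemma \ref{start}, four applications of Lemma \ref{step} and (\ref{basic}) give $[u]_0<\infty$. Split $[0,T]$ into finitely many intervals with $\mu(I)\le1$ and apply Lemma \ref{step} once more. This gives $E_N(u^4,[0,T])\lesssim_uN^{-1/20}$. Hence $\sum_NP_ND_{[0,T]}(u^4)$ converges in $V([0,T])$. \hfill$\Box$

\medskip

Now let $u$ be a weak solution of gKdV-3 with property i). We will show that it has property ii). For a bounded open interval $\Omega$ put
\[\Gamma(\Omega)=\int_0^T\|u(t)\|_{H^1(\Omega)}^2\,dt.\]
The Gagliardo-Nirenberg inequality gives
\begin{equation}\label{GN}
\|u(t)\|_{L^4(\Omega)}^4\lesssim_{|\Omega|}R^3\|u(t)\|_{H^1(\Omega)}.
\end{equation}
For $\chi\in C_c^\infty(\R)$ we have
\[(\partial_t+\partial_x^3)(\chi u)=-(\chi u^4)_x+3(\chi'u_x)_x+\chi'''u+\chi'u^4.\]
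On $I=[a,b]$ this reads
\begin{equation}\label{loc}
\chi u=S(t-a)(\chi u(a))+z_I-D_I(\chi u^4),
\end{equation}
where $z_I$ is the Duhamel integral of the last three terms. We claim that
\begin{equation}\label{z}
\|z_I\|_{V(I)}\lesssim\|\chi'u_x\|_{L^1_xL^2_t}+\|\chi'''u\|_{L^1_tL^2_x}+\|\chi'u^4\|_{L^{4/3}_tL^1_x}.
\end{equation}
For the first term this follows from (\ref{dual}) and Lemma \ref{str} iii), by approximation with smooth functions. For the second it is immediate from (\ref{dual}). The third term carries no derivative, so (\ref{dual}) and Lemma \ref{str} ii) bound its contribution at frequency $N$ by $CN^{-1/4}\|\chi'u^4\|_{L^{4/3}_tL^1_x}$, which is summable. By (\ref{GN}), the right hand side of (\ref{z}) is controlled by $R$ and by $\Gamma$ near the support of $\chi'$.

\begin{lemma}\label{local}
If $\chi\in C_c^\infty(\Omega)$, then $\chi u\in V([0,T])$. Its norm is bounded by a constant that depends only on $\chi$, $\Omega$, $R$ and an upper bound for $\Gamma(\Omega)$. This constant does not change when $\chi$ and $\Omega$ are translated together.
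\end{lemma}

Proof: Use the measure $\mu(I)=\int_I(1+\|u(t)\|_{H^1(\Omega)}^2)\,dt$, whose total mass is at most $1+\Gamma(\Omega)$. By (\ref{loc}) and (\ref{z}),
\begin{equation}\label{locN}
\|P_N(\chi u)\|_{V(I)}\le C+CE_N(\chi u^4,I).
\end{equation}
From (\ref{crude}) and (\ref{GN}) we get $E_N(\chi u^4,I)\le C(N\mu(I))^{3/4}$. Thus $[\chi u]_1\le C$ for every $\chi\in C_c^\infty(\Omega)$, with $C$ depending on $\chi$.

Given $\chi$, choose $\tilde\chi\in C_c^\infty(\Omega)$ equal to one on its support. Then $\chi u^4=(\chi u)(\tilde\chi u)^3$. So Lemma \ref{step} and (\ref{locN}) bound $[\chi u]_\theta$ in terms of $[\chi u]_{\theta_0}$ and $[\tilde\chi u]_{\theta_0}$. Passing through the exponents $1,\frac35,\frac15,0$, we obtain $[\chi u]_0\le C$ for every $\chi$. One more application of Lemma \ref{step} gives $E_N(\chi u^4,[0,T])\le CN^{-1/20}$, and (\ref{loc}) finishes the proof. Each bound involves only finitely many cutoffs, which can be translated with $\chi$. \hfill$\Box$

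\medskip

This local regularity justifies Kato's identity, which makes the local smoothing uniform in space.

\begin{lemma}\label{uniform}
$\sup_{y\in\R}\Gamma((y,y+1))<\infty$.
\end{lemma}

Proof: By Lemmas \ref{local} and \ref{str}, $u\in L^8_{loc}([0,T]\times\R)$. For $\varphi\in C_c^\infty(\R)$, mollify the equation in $x$ and multiply by $2\varphi$ times the mollified solution. Since $u^4$ and $u_x$ are locally square integrable, we can pass to the limit and obtain
\[\int\varphi\,(u(T)^2-u(0)^2)\,dx=\int_0^T\int\Big(-3\varphi'u_x^2+\varphi'''u^2+\frac85\varphi'u^5\Big)\,dx\,dt.\]
Fix $\alpha\in C_c^\infty(\R)$ with $0\le\alpha\le1$ and $\alpha=1$ on $[0,1]$, and let $\alpha_y=\alpha(\cdot-y)$. Choose $\varphi$ with $\varphi'=\alpha_y^2-\alpha_0^2$. It has compact support, and $\varphi$ and $\varphi'''$ are bounded uniformly in $y$.

Integrating $(\alpha_yu^2)_x$ gives $\|\alpha_yu^2\|_{L^\infty}\lesssim R^2+R\|\alpha_yu_x\|_{L^2}$ for almost every $t$. Consequently
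\[\frac85\int\alpha_y^2|u|^5\,dx\le\frac85R^2\|\alpha_yu^2\|_{L^\infty}^{3/2}\le\|\alpha_yu_x\|_{L^2}^2+C(R).\]
The identity therefore yields
\[2\int_0^T\|\alpha_yu_x\|_{L^2}^2\,dt\le4\int_0^T\|\alpha_0u_x\|_{L^2}^2\,dt+C(R),\]
and the right hand side does not depend on $y$. \hfill$\Box$

\medskip

Proof of Theorem \ref{t1}: By Corollaries \ref{unique} and \ref{L4}, it suffices to show that i) implies ii). Let $\beta$ be smooth with $0\le\beta\le1$, $\beta=1$ on $(-\infty,0]$ and $\beta=0$ on $[1,\infty)$. Put $\chi_n(x)=\beta(x-n)\beta(-x-n)$ for $n\ge1$. Each of the functions $\chi_n'$ and $\chi_{n+1}-\chi_n$ is a sum of translates of two fixed test functions. By Lemmas \ref{local} and \ref{uniform} and by (\ref{z}), there is thus a constant $C_0\ge1$, independent of $n$ and $I$, such that
\[\|(\chi_{n+1}-\chi_n)u\|_{V([0,T])}\le C_0,\qquad R+\|z_I\|_{V(I)}\le C_0,\]
where $z_I$ belongs to the cutoff $\chi_n$.

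Fix $n$ and let $A(\tau)=\sup_{|I|\le\tau}\|\chi_nu\|_{V(I)}$. This is bounded in $\tau$ by Lemma \ref{local}, although so far not uniformly in $n$. Since $\chi_nu^4=(\chi_nu)(\chi_{n+1}u)^3$, (\ref{loc}) and (\ref{quad}) give
\begin{equation}\label{boot}
A(\tau)\le C_0+C\tau^{\frac1{10}}(C_0+A(\tau))^4
\end{equation}
with an absolute constant $C$. In particular $A(\tau)\le2C_0$ for all sufficiently small $\tau$.

Choose $\tau_0>0$ with $C\tau_0^{1/10}(5C_0)^4\le C_0$. If $2\tau\le\tau_0$ and $A(\tau)\le2C_0$, then $A(2\tau)\le4C_0$ by (\ref{sub}), and (\ref{boot}) improves this to $A(2\tau)\le2C_0$. By induction $A(\tau_0)\le2C_0$. As $\tau_0$ does not depend on $n$, the functions $\chi_nu$ are bounded in $V([0,T])$, and hence in $L^4_{xt}$. Fatou's lemma gives $u\in L^4_{xt}$. \hfill$\Box$

\medskip

For the quintic equation there is no power gain. Its place is taken by the continuity in $L^2$, which makes the high frequencies uniformly small.

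\medskip

Proof of Theorem \ref{t2}: Let $u,v$ be the two solutions, and let $R$ bound both in $L^\infty_tL^2_x$. Their ranges are compact in $L^2$, so the bounded nonincreasing function
\[\eta(r)=\sup_{M\ge r}\big(\|u_M\|_{L^\infty_tL^2_x}+\|v_M\|_{L^\infty_tL^2_x}\big)^2\]
tends to zero as $r\to\infty$. For a tuple $(N_0,\dots,N_5)$ put
\[\sigma=\min\big\{(L/H)^{\frac16},\,(H/L)\,\eta(L)\big\}.\]
Suppose that $f_2,\dots,f_5$ are dyadic pieces of $u$ or $v$ with $V(J)$ norms at most $B$. Then (\ref{m5a}) and (\ref{m5b}) give, on $J$,
\begin{equation}\label{sig}
\Lambda\lesssim H^{-1}\sigma\,(1+B)^4\|f_0\|_{V(J)}\|f_1\|_{V(J)}.
\end{equation}
For fixed $N_0$ there are $O((k+1)^5)$ tuples with $H/L=2^k$. Therefore
\[\rho(N_*):=\sup_{N_0}\sum_{\substack{N_1,\dots,N_5\\H>N_*}}\sigma\lesssim\sum_{k\ge0}(k+1)^5\min\big\{2^{-k/6},\,2^k\eta(2^{-k}N_*)\big\},\]
and this tends to zero as $N_*\to\infty$, by dominated convergence.

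We first show that
\begin{equation}\label{apriori}
\sup_N\|u_N\|_{V([0,T])}<\infty.
\end{equation}
Let $\mu(I)=\int_I(1+\|u(t)\|_{L^5}^{20/3})\,dt$. By (\ref{basic}) and (\ref{crude}), there is a constant $B\ge R+1$ such that
\begin{equation}\label{init}
\|u_N\|_{V(I)}\le B\qquad\mbox{whenever }\mu(I)\le1/N.
\end{equation}
Let $N_*$ be large and let $I_0$ be an interval with $\mu(I_0)\le1/N_*$. Define
\[A(\lambda)=\sup\big\{\|u_N\|_{V(I)}:\ N\ge1,\ I\subset I_0,\ \mu(I)\le\lambda/N\big\}.\]
Then $A(1)\le B$, and $A(2\lambda)\le2A(\lambda)$ by (\ref{sub}). The frequencies $N\le N_*$ contribute at most $B$, by (\ref{init}).

Now let $N>N_*$, $I\subset I_0$ and $\mu(I)\le\lambda/N$. For each tuple in (\ref{expand}), split $I$ into $H/N$ intervals $J$ with $\mu(J)\le\lambda/H$. On each $J$, all five pieces of $u$ have norm at most $A(\lambda)$. The factors $N$, $H/N$ and $H^{-1}$ from (\ref{expand}), the splitting and (\ref{sig}) cancel. Hence (\ref{basic}) yields
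\[A(\lambda)\le\max\big\{B,\ R+C\rho(N_*)(1+A(\lambda))^5\big\}.\]
Choose $N_*$ with $C\rho(N_*)(1+2B)^5\le1$. Induction on $k$ then gives $A(2^k)\le B$ for all $k$. So $\|u_N\|_{V(I_0)}\le B$ for all $N$. Finitely many intervals $I_0$ cover $[0,T]$, and (\ref{apriori}) follows. The same bound holds for $v$.

Finally let $w=u-v$, and suppose that $w$ vanishes at the left endpoint of $I$. The number $W=\sup_N\|w_N\|_{V(I)}$ is finite by (\ref{apriori}), and
\[\|w_N\|_{V(I)}\lesssim\sum_{j=0}^4E_N(w\,u^jv^{4-j},I).\]
We expand as in (\ref{expand}), with a new threshold $N_*$. For $H>N_*$ we use (\ref{sig}) with $f_0=g$ and $f_1=w_{N_1}$. For the finitely many tuples with $H\le N_*$ we use Bernstein's inequality. The result is
\[W\le C\big(\rho(N_*)+C(N_*)|I|\big)W,\]
with constants independent of $I$. Taking first $N_*$ large and then $|I|$ small gives $W=0$. Finitely many such steps show that $u=v$ on $[0,T]$. \hfill$\Box$

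\end{document}
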